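\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
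\newcommand{\ext}{\mathsf{Ext}}
\newcommand{\sext}{\mathsf{sExt}}
\newcommand{\ssp}{\mathsf{sSp}}
\newcommand{\spse}{\mathsf{SpSe}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\colim}{\operatorname{colim}}

\title{Spectral sequences via group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every first quadrant spectral sequence of abelian groups with $E^2_{0,0}\cong\ZZ$, together with any filtered abutment, is the Lyndon--Hochschild--Serre spectral sequence of a group extension $N\to G\to Q$. If the second page is finitely generated, then $G$ and $Q$ can be taken to be of type $F_\infty$. We also show that group extensions and connected simplicial spaces have the same homotopy theory, when weak equivalences are the maps inducing isomorphisms from a fixed page $r\geq 2$ onwards. In particular, every Leray spectral sequence of a simplicial map with connected source is that of a group extension, compatibly with products in cohomology over a field. The proofs use homotopy pushouts of extensions, built from Thompson's group $V$, and resolutions of spectral sequences by discs.
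\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We determine which spectral sequences come from extensions of discrete groups. Livernet and Whitehouse~\cite{LW1,LW2} treat spectral sequences as objects in their own right, and give their category homotopy theories in which weak equivalences are detected on a fixed page. This point of view raises two questions about any classical construction of spectral sequences. Which abstract spectral sequences does it produce? And what is the homotopy theory of its inputs, when they are compared by means of a fixed page? We answer both for the Lyndon--Hochschild--Serre spectral sequence
\[
E^2_{p,q}=H_p(Q;H_q(N))\Longrightarrow H_{p+q}(G)
\]
of an extension $N\to G\to Q$. It looks like a very special first quadrant spectral sequence, but it turns out to be the most general one.
\medskip

We begin with the algebraic question. Theorem~\ref{T:realization} states that \emph{a first quadrant spectral sequence of abelian groups, with a given filtered abutment, comes from a group extension if and only if $E^2_{0,0}\cong\ZZ$}. Thus the groups on the second page, all the differentials and the solutions of all the extension problems can be prescribed at once. No countability or finiteness hypothesis is needed. When the second page is finitely generated, $G$ and $Q$ can be chosen of type $F_\infty$, and in particular finitely presented.

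The main tool is a homotopy pushout of extensions with a Mayer--Vietoris sequence for each row of the second page. An amalgamated product has such sequences when its edge maps are injective on the quotient groups and on the homology of the kernels. To arrange this, we embed an extension into a \emph{cone}, obtained by applying the labelled Thompson group construction to $G$ and to $Q$. Theorem~\ref{T:cone} shows that the whole second page of the cone is trivial. With homotopy pushouts available, the discs of~\cite{LW2} and the maps between them can be realized by extensions. A resolution of length one by discs and spheres then gives the result.
\medskip

For the homotopical question, we compare extensions with simplicial spaces, which are the source of the Serre, Leray, Mayer--Vietoris and Bousfield--Kan homology spectral sequences. The Lyndon--Hochschild--Serre spectral sequence is that of a bar construction. Theorem~\ref{T:equivalence} states that \emph{this bar construction is a homotopy equivalence of relative categories from group extensions to connected pointed simplicial spaces}, the weak equivalences being detected on the second page. Corollary~\ref{C:pages} gives the same conclusion for each later page.

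It follows that every connected pointed simplicial space $X$ has a functorially associated extension with the same spectral sequence. The isomorphism comes from a zigzag of maps of simplicial spaces. So it holds for all coefficient groups simultaneously, and it respects products and Steenrod operations in cohomology over a field; see Corollary~\ref{C:multiplicative}.
\medskip

The closest earlier result is the theorem of Kan and Thurston~\cite{KT} that every connected space has the homology of a group. In homological terms, this is the case of a spectral sequence concentrated in one row. The idea of gluing acyclic groups along injections is due to them and was developed by Baumslag--Dyer--Heller~\cite{BDH}, Heller~\cite{Hel} and Maunder~\cite{Mau}. Their results control the abutment, but the second page of a simplicial space is not a homotopy invariant of its realization, and its rows are not given as homology with local coefficients. The new task is to turn all these rows into the homology of one group with coefficients in the homology of another, compatibly with the differentials.

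We rely on the acyclicity of Thompson's group $V$, proved by Szymik and Wahl~\cite{SW}. Palmer and Wu~\cite{PW} showed that labelled Thompson groups are acyclic, which is the case of Theorem~\ref{T:cone} with trivial kernels. Our proof is different, and adapts the cancellation argument of Scorichenko from functor homology~\cite{Sco,Dja}. Homotopy theories defined by a page of a spectral sequence have been studied for filtered complexes in~\cite{CELW} and for the magnitude-path spectral sequence in~\cite{LRW}. We are not aware of an earlier version of either main theorem. We make no claim of novelty for the purely algebraic consequence that first quadrant spectral sequences of abelian groups come from filtered complexes.
\medskip

Section~\ref{S:prelim} fixes conventions. Cones and homotopy pushouts of extensions are constructed in Section~\ref{S:pushouts}. Section~\ref{S:realization} proves the realization theorem. Section~\ref{S:homotopy}, which is independent of Section~\ref{S:realization}, contains the comparison with simplicial spaces.

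\section{Preliminaries}\label{S:prelim}

The letter $A$ denotes an abelian group, on which all groups act trivially. Where no coefficients are indicated, they are integral.

\subsection{Spectral sequences}

\begin{defi}
A \emph{spectral sequence} $E$ consists of bigraded abelian groups $E^r$, for $r\geq2$, with differentials $d^r$ of bidegree $(-r,r-1)$ and isomorphisms $E^{r+1}\cong H(E^r)$. We always assume that $E^r_{p,q}=0$ unless $p,q\geq0$. A \emph{morphism} is a family of chain maps compatible with these isomorphisms.
\end{defi}

Placing $E^2$ with zero differential on pages $0$ and $1$, and changing the sign of $q$, identifies these with a full subcategory of the category $\spse$ of~\cite{LW1,LW2}. A morphism is determined by its effect on $E^2$, and is invertible if it is so on $E^2$. As usual we write $E^r=Z^r/B^r$, where
\[
0=B^2\subseteq B^3\subseteq\dots\subseteq B^\infty\subseteq Z^\infty\subseteq\dots\subseteq Z^3\subseteq Z^2=E^2 .
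\]
This chain is finite in each bidegree, and $d^r$ induces $Z^r/Z^{r+1}\cong B^{r+1}/B^r$.

\begin{defi}
An \emph{abutment} of $E$ is a non-negatively graded abelian group $H$, with filtrations $0=F_{-1}H_n\subseteq\dots\subseteq F_nH_n=H_n$ and isomorphisms $E^\infty_{p,q}\cong F_pH_{p+q}/F_{p-1}H_{p+q}$.
\end{defi}

\begin{notation}
No differential meets bidegree $(0,0)$. We write $\tE$ for the complementary summand of $E$, and $\tH$ for the part of $H$ in positive degrees.
\end{notation}

\subsection{Simplicial spaces and relative categories}

A \emph{relative category} is a category with a subcategory of weak equivalences containing all the objects. A functor preserving weak equivalences is a \emph{homotopy equivalence} if there is such a functor in the other direction for which both composites are linked to the identity by zigzags of natural weak equivalences~\cite{BK}. Homotopy equivalences are closed under composition and induce equivalences of the associated $\infty$-categories~\cite{DK}.

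\begin{defi}
We denote by $\ssp$ the category of simplicial objects $X$ in pointed simplicial sets whose diagonal is connected. The simplicial sets $X_p$ need not be connected. The double complex $A[X_{p,q}]$ gives a spectral sequence $E(X;A)$, with
\[
E^2_{p,q}(X;A)=H_p\big(H_q(X_\bullet;A)\big),
\]
whose abutment is the homology of the diagonal. The class $\Ww$ of \emph{weak equivalences} consists of the maps inducing isomorphisms on $E^2(-;A)$ for all $A$.
\end{defi}

We use the Eilenberg--Zilber theorem, comparing diagonals with total complexes, and the following result.

\begin{teo}[Kan--Thurston {\cite{KT}}]\label{T:KT}
For each connected pointed simplicial set $Y$ there is a natural pointed map $\kappa Y\to Y$, with $\kappa Y$ connected and aspherical, which induces an isomorphism on homology for every local coefficient system on $Y$.\qed
\end{teo}

The theorem is stated in~\cite{KT} for a natural Serre fibration of topological spaces. The version above follows by taking singular complexes and pulling back along $Y\to\operatorname{Sing}|Y|$.

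\subsection{Group extensions}

\begin{defi}
An \emph{extension} $\bG=(G\to Q)$ is a surjective homomorphism of groups; its kernel is denoted $N$. Extensions and commutative squares form a category $\ext$, with zero object $1$. We say that $\bG$ is \emph{of type $F_\infty$} if $G$ and $Q$ have classifying spaces with finitely many cells in each dimension.
\end{defi}

Products, free products, amalgamated products and filtered colimits in $\ext$ are formed separately on $G$ and $Q$. Decorations are inherited, so that $\bG_i$ has groups $N_i$, $G_i$ and $Q_i$.

\begin{defi}
The functor $L\colon\ext\to\ssp$ is the bar construction for the action of $Q$ on $EG/N$, so that $L(\bG)_p=Q^p\times EG/N$. We put $E(\bG;A)=E(L\bG;A)$. A map of extensions is a \emph{weak equivalence} if its image under $L$ is one.
\end{defi}

This is the Lyndon--Hochschild--Serre spectral sequence, as constructed in~\cite[VII.6]{Bro}. Its abutment is $H_*(G;A)$.

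\begin{notation}
We write $R_q(\bG;A)=C_*(Q;H_q(N;A))$ for the bar complex which computes row $q$ of $E^2(\bG;A)$. When $q$ and $A$ are fixed we abbreviate this to $R\bG$. We write $\tH(\bG)$ for the reduced integral homology of $G$.
\end{notation}

The functor $R$ commutes with filtered colimits. For the extension $(G\xrightarrow{=}G)$ we have $R_0=C_*(G;A)$, so the results below on rows also apply to the abutment.

\section{Homotopy pushouts of extensions}\label{S:pushouts}

In this section we construct a functorial replacement for the pushout in $\ext$ which every $R_q(-;A)$ sends to a homotopy pushout of chain complexes. We first identify the amalgamated products having this property. We then construct cones, which reduce the general case to that one.

\subsection{Amalgamated products}

\begin{defi}
A map $\bG\to\bG'$ is \emph{pure} if $N\to N'$ and $Q\to Q'$ are injective, and $H_*(N;A)\to H_*(N';A)$ is injective for all $A$.
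\end{defi}

\begin{prop}\label{P:amalgam}
Let $\bG_1\leftarrow\bG_0\to\bG_2$ be pure maps and let $\bG=\bG_1*_{\bG_0}\bG_2$. Then, for all $q$ and $A$, the map to $R\bG$ from the homotopy pushout of $R\bG_1\leftarrow R\bG_0\to R\bG_2$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Both $G$ and $Q$ are amalgams along injections, so $G_i$ embeds in $G$ and $Q_i$ in $Q$. Put $M_i=H_q(N_i;A)$ and $M=H_q(N;A)$. Regarding $A[Q]$ as a $(G,Q)$-bimodule, Shapiro's lemma gives isomorphisms of $Q$-modules
\[
H_q(G;A[Q])\cong M,\qquad H_q(G_i;A[Q])\cong\Ind_{Q_i}^QM_i .
\]
The Mayer--Vietoris sequence of $G$ with coefficients in $A[Q]$, see~\cite[VII.9]{Bro}, is therefore an exact sequence of $Q$-modules
\[
\cdots\longrightarrow\Ind_{Q_0}^QM_0\xrightarrow{\ \partial\ }\Ind_{Q_1}^QM_1\oplus\Ind_{Q_2}^QM_2\longrightarrow M\longrightarrow\cdots .
\]
The source of $\partial$ is a direct sum indexed by the edges of the Bass--Serre tree of $Q$, and its target is a direct sum indexed by the vertices. By purity, each edge summand maps injectively to each of the two adjacent vertex summands. A non-zero element of the source is supported on a finite non-empty forest, and its image is non-zero at any leaf of that forest. So $\partial$ is injective for every $q$, and the sequence breaks into short exact sequences. We conclude by applying the exact functor $C_*(Q;-)$ and using Shapiro's lemma again.
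\end{proof}

Every map $1\to\bG$ is pure. Passing to filtered colimits, we obtain the following.

\begin{cor}\label{C:free}
For any family of extensions, the inclusions induce an isomorphism $\bigoplus_i\tE(\bG_i;A)\cong\tE(\ast_i\,\bG_i;A)$, and likewise for the filtered abutments.\qed
\end{cor}

\subsection{Products}

Each term of the second page is a polynomial functor with respect to products, in the following sense.

\begin{lem}\label{L:polynomial}
Let $\bG_0,\dots,\bG_k$ be extensions. For $J\subseteq\{1,\dots,k\}$, let $\rho_J$ be the endomorphism of $\bG_0\times\dots\times\bG_k$ which is the identity on the factors indexed by $\{0\}\cup J$ and trivial on the others. If $k>p+q$, then
\[
\sum_J(-1)^{|J|}(\rho_J)_*=0\quad\text{on }E^2_{p,q}(\bG_0\times\dots\times\bG_k;A).
\]
\end{lem}

\begin{proof}
Form the product of $\bG_0$ with the arrows $\bG_i\to1$, for $1\leq i\leq k$, and apply $R$. This gives a $k$-cube of complexes; let $\Phi$ be its total homotopy fibre. The arrows have sections, so the sum in the statement is, up to sign, an idempotent with image $H_p(\Phi)$. It suffices to show that $\Phi$ has no homology below degree $k-q$.

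Factor each arrow as $\bG_i\to(Q_i\xrightarrow{=}Q_i)\to1$. The fibre sequence of a composite, applied in each direction, expresses $\Phi$ as an iterated extension of complexes $\Phi_J$. Here $\Phi_J$ is the total fibre of the cube that uses the first arrow for $i\in J$ and the second for $i\notin J$. Writing $Q_J=\prod_{i\in J}Q_i$, and similarly for the kernels, the vertices of this cube are
\[
C_*\big(Q_0\times Q_J\times Q_I;\ H_q(N_0\times N_{J'};A)\big),\qquad J'\subseteq J,\quad I\cap J=\emptyset,
\]
with $Q_I$ acting trivially. The cube of modules $J'\mapsto H_q(N_0\times N_{J'};A)$ splits as a cube of abelian groups, so its total fibre is a single module $M_J$. Let $\widetilde C_*$ denote reduced normalized chains, which are free and concentrated in positive degrees. The Eilenberg--Zilber theorem gives
\[
\Phi_J\simeq C_*(Q_0\times Q_J;M_J)\otimes\bigotimes_{i\notin J}\widetilde C_*(Q_i)
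\]
and, as an abelian group,
\[
M_J\cong H_q\Big(C_*(N_0;A)\otimes\bigotimes_{i\in J}\widetilde C_*(N_i)\Big).
\]
If $|J|>q$, then $M_J=0$. Otherwise $\Phi_J$ has no homology below degree $k-|J|\geq k-q$.
\end{proof}

\subsection{The cone on an extension}

Let $\CC=\{0,1\}^{\mathbb N}$ be the Cantor set. Thompson's group $V$ consists of the homeomorphisms of $\CC$ given locally by replacing one finite prefix by another. For a group $G$, let $C(\CC,G)$ be the group of locally constant functions $\CC\to G$. The \emph{labelled Thompson group} is $V(G)=C(\CC,G)\rtimes V$. We need three facts.
\begin{enumerate}
\item[(V1)] For a non-empty finite set $S$, the group $V$ acts transitively on the continuous surjections $\CC\to S$, with stabilizers isomorphic to $V^S$. This holds because every non-empty clopen subset can be mapped homeomorphically onto $\CC$ by prefix replacements.
\item[(V2)] The group $V$ is acyclic~\cite[Theorem 6.4]{SW}.
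\item[(V3)] If $G$ is of type $F_\infty$, then so is $V(G)$~\cite[Theorem 0.1]{WWZZ}.
\end{enumerate}

\begin{defi}
The \emph{cone} on $\bG$ is the extension $V(\bG)=(V(G)\to V(Q))$, with kernel $C(\CC,N)$. The constant functions give a natural map $\bG\to V(\bG)$.
\end{defi}

This map is pure, since evaluation at a point retracts $C(\CC,N)$ onto $N$.

\begin{notation}
Let $\FS$ be the category of non-empty finite sets and surjections. For a functor $F$ from $\FS^{\op}$ to abelian groups, we write $H_*(\FS^{\op};F)$ for the left derived functors of its colimit. We write $F(\CC)$ for the $V$-module $\colim_SF(S)$, where $S$ runs through the directed set of finite partitions of $\CC$ into non-empty clopen sets.
\end{notation}

\begin{lem}\label{L:FS}
There is a natural isomorphism $H_*(V;F(\CC))\cong H_*(\FS^{\op};F)$.
\end{lem}

\begin{proof}
The functor $F\mapsto F(\CC)$ is exact and preserves direct sums, and there is a natural map $H_0(V;F(\CC))\to\colim F$. If $F=\ZZ[\FS(-,S)]$, then $F(\CC)$ is the permutation module on the continuous surjections $\CC\to S$. By (V1) and (V2), its homology is $H_*(V^S)=\ZZ$, in degree zero, and this maps isomorphically to $\colim F=\ZZ$. Now resolve a general $F$ by direct sums of these projective functors.
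\end{proof}

\begin{teo}\label{T:cone}
For all extensions $\bG$ and $\bG'$, the projection $\bG'\times V(\bG)\to\bG'$ is a weak equivalence.
\end{teo}

\begin{proof}
Fix $p$, $q$ and $A$, and put $F(S)=E^2_{p,q}(\bG'\times\bG^S;A)$. The constant functor with value $F(\emptyset)=E^2_{p,q}(\bG';A)$ is a retract of $F$. We claim that the retraction induces an isomorphism on $H_*(\FS^{\op};-)$.

For a non-empty finite set $T$, the endofunctor $S\mapsto S\times T$ of $\FS$ induces a map
\[
m_T\colon H_*(\FS^{\op};F(-\times T))\longrightarrow H_*(\FS^{\op};F).
\]
A surjection $\pi\colon T'\to T$ gives a natural transformation between two such endofunctors, and hence $m_{T'}\circ F(1\times\pi)_*=m_T$. For $J\subseteq T$, let $e_{T,J}\colon F\to F(-\times T)$ be induced by the map $\bG^S\to(\bG^S)^T$ whose components are the identity for $t\in J$ and trivial for $t\notin J$. Put $\epsilon_{T,J}=m_T\circ(e_{T,J})_*$. Since $F(1\times\pi)\circ e_{T,J}=e_{T',\pi^{-1}J}$, we have
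\[
\epsilon_{T,J}=\epsilon_{T',\pi^{-1}J}.
\]
Mapping onto a set with one or two elements, we deduce that $\epsilon_{T,T}$ is the identity, that $\epsilon_{T,\emptyset}$ is induced by the idempotent $F\to F(\emptyset)\to F$, and that $\epsilon_{T,J}$ is the same for all proper non-empty subsets $J$.

Choose $T$ of odd cardinality greater than $p+q$. We have $e_{T,J}=(\rho_J)_*\circ e_{T,T}$, so Lemma~\ref{L:polynomial} gives $\sum_J(-1)^{|J|}\epsilon_{T,J}=0$. The terms for proper non-empty $J$ cancel in complementary pairs. Thus $\epsilon_{T,\emptyset}=\epsilon_{T,T}$, which proves the claim.

By Lemma~\ref{L:FS} and (V2), it follows that $H_i(V;F(\CC))$ is $F(\emptyset)$ for $i=0$ and vanishes for $i>0$. Now consider the Lyndon--Hochschild--Serre spectral sequence of $Q'\times V(Q)\to V$, with coefficients in $H_q(N'\times C(\CC,N);A)$. Since homology commutes with filtered colimits, its term in bidegree $(i,p)$ is $H_i(V;F(\CC))$. It therefore collapses, and shows that the projection maps $E^2_{p,q}(\bG'\times V(\bG);A)$ isomorphically onto $E^2_{p,q}(\bG';A)$.
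\end{proof}

\subsection{Homotopy pushouts}

\begin{defi}
For arbitrary maps $\bG_1\leftarrow\bG_0\to\bG_2$, we define
\[
P(\bG_1\leftarrow\bG_0\to\bG_2)=\big(\bG_1\times V(\bG_0)\big)*_{\bG_0}\big(\bG_2\times V(\bG_0)\big),
\]
where $\bG_0$ maps to each product by the given map and the constant functions. We write $j_i\colon\bG_i\to P$, for $i=1,2$, for the maps $g\mapsto(g,1)$. The \emph{suspension} of $\bG$ is $\Sigma\bG=P(1\leftarrow\bG\to1)$.
\end{defi}

Thus $\Sigma\bG=(\Sigma G\to\Sigma Q)$, where $\Sigma G=V(G)*_GV(G)$. Note that the group $\Sigma1=V*V$ is not trivial.

\begin{prop}\label{P:pushout}
Let $P=P(\bG_1\leftarrow\bG_0\to\bG_2)$.
\begin{enumerate}
\item There is a natural zigzag of quasi-isomorphisms between $RP$ and the homotopy pushout of $R\bG_1\leftarrow R\bG_0\to R\bG_2$. Under it, $j_1$ and $j_2$ correspond to the canonical inclusions.
\item There are natural exact sequences, for any coefficients,
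\[
\cdots\to\tE^2_{p,q}(\bG_0)\to\tE^2_{p,q}(\bG_1)\oplus\tE^2_{p,q}(\bG_2)\to\tE^2_{p,q}(P)\to\tE^2_{p-1,q}(\bG_0)\to\cdots
\]
and corresponding exact sequences for the reduced abutments.
\item If the $\bG_i$ are of type $F_\infty$, then so is $P$.
\end{enumerate}
\end{prop}

\begin{proof}
The maps $\bG_0\to\bG_i\times V(\bG_0)$ are pure, because their second components are. Consider the double mapping cylinder of their images under $R$. It maps quasi-isomorphically to $RP$ by Proposition~\ref{P:amalgam}. The projections map it quasi-isomorphically to the double mapping cylinder of $R\bG_1\leftarrow R\bG_0\to R\bG_2$, by Theorem~\ref{T:cone}. Both maps are compatible with the inclusions $g\mapsto(g,1)$. This proves (1), and (2) follows; for the abutments we use the extensions $(G_i\xrightarrow{=}G_i)$. Part (3) follows from (V3), since type $F_\infty$ is preserved by finite products and by amalgams over subgroups of type $F_\infty$.
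\end{proof}

\section{Realization of spectral sequences}\label{S:realization}

In this section we resolve a spectral sequence by direct sums of discs and spheres. We realize these objects, and the maps between them, in $\ext$. The required extension is then obtained as a mapping cone.

\subsection{Resolutions by discs and spheres}

The following are the objects of~\cite[Section 3.2]{LW2}, indexed here by total degree and by rows.

\begin{defi}
For $n\geq1$ and $0\leq q\leq n$, the \emph{sphere} $\Ss^n_q$ is the spectral sequence with a single copy of $\ZZ$, generated by $e$, in bidegree $(n-q,q)$ on every page.

For $0\leq q<t\leq n-1$, put $r=t-q+1$. The \emph{disc} $\Dd^n_{q,t}$ is free on generators $e$ in bidegree $(n-q,q)$ and $f$ in bidegree $(n-1-t,t)$ on pages $2$ to $r$. It has $d^re=f$ and is zero on later pages.

Discs and spheres are called \emph{elementary} spectral sequences.
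\end{defi}

The next lemma is essentially the description of maps between discs in~\cite[Section 4.1]{LW2}.

\begin{lem}\label{L:maps}
Every morphism between elementary spectral sequences is an integer multiple of an identity or of one of the following.
\begin{align*}
&\omega\colon\Dd^n_{q,t}\to\Dd^n_{q,t'}\ \ (t<t'),\qquad\omega\colon\Dd^n_{q,t}\to\Ss^n_q,&&e\mapsto e,\quad f\mapsto0,\\
&\sigma\colon\Dd^n_{q,t}\to\Dd^n_{q',t}\ \ (q<q'),&&e\mapsto0,\quad f\mapsto f,\\
&j\colon\Ss^{n-1}_t\to\Dd^n_{q,t},&&e\mapsto f,\\
&j\omega\colon\Dd^n_{q,t}\to\Dd^{n+1}_{q',q},&&e\mapsto f,\quad f\mapsto0.
\end{align*}
\end{lem}

\begin{proof}
A non-zero morphism sends some generator to a non-zero multiple of a generator in the same bidegree. The generator of a sphere can only map to a permanent cycle, which gives the identity and $j$.

Suppose the source is a disc with $d^re=f$. The image of $f$ is a permanent cycle which vanishes on page $r+1$. If it is non-zero, it is a multiple of the generator $f$ of a disc of length at most $r$, and we obtain a multiple of the identity or of $\sigma$. If the image of $f$ is zero, then the image of $e$ survives to page $r+1$. It is then a multiple of the generator of a sphere, of the generator $e$ of a longer disc, or of the generator $f$ of a disc. This gives $\omega$ and $j\omega$.
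\end{proof}

\begin{prop}\label{P:resolution}
For every spectral sequence $E$ there is a sequence
\[
0\longrightarrow P_1\xrightarrow{\ \phi\ }P_0\longrightarrow\tE\longrightarrow0,
\]
exact on each page, in which $P_0$ and $P_1$ are direct sums of elementary spectral sequences. If $\bigoplus_{p,q}E^2_{p,q}$ is finitely generated, then the sums can be taken to be finite.
\end{prop}

\begin{proof}
Let $(p,q)\neq(0,0)$. For $2\leq r\leq p$ and $x\in Z^r_{p,q}$, choose $y\in B^{r+1}$ representing $d^r[x]$. Then $e\mapsto x$, $f\mapsto y$ defines a morphism $\Dd^{p+q}_{q,q+r-1}\to\tE$. An element of $Z^\infty_{p,q}$ defines a morphism $\Ss^{p+q}_q\to\tE$. Let $P_0\to\tE$ be the sum of these morphisms over generating sets of the groups $Z^r_{p,q}$ and $Z^\infty_{p,q}$. It is surjective on every page, since $Z^r_{p,q}=Z^\infty_{p,q}$ for $r>p$.

Let $P_1$ be the pagewise kernel. The map $H(P_0^r)\to H(\tE^r)$ is surjective, so the long exact sequence in homology gives $H(P_1^r)\cong P_1^{r+1}$. Thus $P_1$ is a spectral sequence, as in~\cite{LW1}. Its pages are free abelian, being subgroups of those of $P_0$.

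In $P_1$, the groups $Z^r/Z^{r+1}\cong B^{r+1}/B^r\subseteq P_1^r$ and $Z^\infty/B^\infty$ are therefore free. Choose a basis of each $Z^r/Z^{r+1}$, lift it to $Z^r$, and lift its image under $d^r$ to $B^{r+1}$. Also lift a basis of $Z^\infty/B^\infty$ to $Z^\infty$. Together these elements form a basis of $P_1^2$. They define a morphism to $P_1$ from a sum of discs and spheres which is invertible on the second page, and so is an isomorphism.

In the finitely generated case, finitely many summands suffice for $P_0$, and then $P_1^2$ has finite rank.
\end{proof}

\subsection{Discs and spheres in extensions}

\begin{defi}
Let $\Lambda$ be a free group of finite rank. For $n\geq1$ we put
\[
\bS^n_0(\Lambda)=\Sigma^{n-1}(\Lambda\xrightarrow{=}\Lambda),\qquad
\bS^n_q(\Lambda)=\Sigma^{n-q}(\Sigma^{q-1}\Lambda\to1)\quad\text{for }1\leq q\leq n.
\]
These are the surjections from the one group $\Sigma^{n-1}\Lambda$ to its successive quotients
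\[
\Sigma^{n-1}\Lambda\to\Sigma^{n-1}1\to\Sigma^{n-2}1\to\dots\to\Sigma1\to1,
\]
where the arrows are iterated suspensions of $\Lambda\to1$ and $\Sigma1\to1$. So for $q<t$ there is a map $\tau\colon\bS^n_q(\Lambda)\to\bS^n_t(\Lambda)$ which is the identity on $\Sigma^{n-1}\Lambda$, and these maps are closed under composition. For $0\leq q<t\leq n-1$ we put
\[
\bD^n_{q,t}(\Lambda)=P\big(\bS^{n-1}_t(\Lambda)\xleftarrow{\ \tau\ }\bS^{n-1}_q(\Lambda)\to1\big).
\]
\end{defi}

All these extensions are functorial in $\Lambda$, and are of type $F_\infty$ by Proposition~\ref{P:pushout}. Note that $\bS^n_q=\Sigma\bS^{n-1}_q$ for $n\geq2$ and $q<n$.

\begin{prop}\label{P:cells}
Let $\Xx$ be an elementary spectral sequence and let $\bX$ be the corresponding functor $\bS^n_q$ or $\bD^n_{q,t}$.
\begin{enumerate}
\item There is an isomorphism $\tE(\bX(\Lambda);A)\cong\Xx\otimes\Lambda_{\mathrm{ab}}\otimes A$, natural in $\Lambda$. The group $\tH(\bX(\Lambda))$ is $\Lambda_{\mathrm{ab}}$ in degree $n$ for a sphere, and is zero for a disc.
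\item The maps $\tau$ induce zero on $\tE$ and the identity on $\tH$.
\item Each morphism listed in Lemma~\ref{L:maps} is induced, up to sign, by a map between the corresponding extensions with $\Lambda=\ZZ$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{P:pushout}, suspension moves $\tE^2$ one column to the right and raises the degree of the reduced abutment by one. In particular, the reduced homology of $\Sigma^{q-1}\Lambda$ is $\Lambda_{\mathrm{ab}}\otimes A$ in degree $q$. The second page of $(G\to1)$ is the homology of $G$ in column $0$, and that of $(G\xrightarrow{=}G)$ is the same homology in row $0$. This gives (1) for spheres. Part (2) follows, since the source and target of $\tau$ have their non-zero groups in different rows.

For a disc, the Mayer--Vietoris sequences now show that $\tE^2$ consists of two copies of $\Lambda_{\mathrm{ab}}\otimes A$, in bidegrees $(n-q,q)$ and $(n-1-t,t)$. They also show that the reduced abutment vanishes. So the only possible differential is an isomorphism. We use this differential, which is natural in $\Lambda$, to identify its target with its source. This completes (1).

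For (3), the maps $\omega$ come from the maps of spans which are the identity on $\bS^{n-1}_q$ and are $\tau\colon\bS^{n-1}_t\to\bS^{n-1}_{t'}$ or $\bS^{n-1}_t\to1$ on the left. They are isomorphisms on row $q$, by naturality of the connecting homomorphism. The map $\sigma$ comes from the map of spans which is $\tau\colon\bS^{n-1}_q\to\bS^{n-1}_{q'}$ in the middle and the identity on $\bS^{n-1}_t$. It is an isomorphism on row $t$, as is $j=j_1$. In each case any other generator maps to zero for reasons of bidegree.
\end{proof}

\subsection{Main realization theorem}

\begin{teo}\label{T:realization}
Let $E$ be a first quadrant spectral sequence of abelian groups and let $H$ be any abutment of $E$. The following are equivalent.
\begin{enumerate}
\item $E^2_{0,0}\cong\ZZ$.
\item There are a group extension $N\to G\to Q$, an isomorphism from its Lyndon--Hochschild--Serre spectral sequence to $E$, and a compatible isomorphism of filtered groups $H_*(G)\cong H$.
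\end{enumerate}
If these conditions hold and $\bigoplus_{p,q}E^2_{p,q}$ is finitely generated, then $G$ and $Q$ can be chosen of type $F_\infty$.
\end{teo}

\begin{proof}
It is clear that (2) implies (1). Assuming (1), it suffices to realize $\tE$ and $\tH$. Take a resolution $\phi\colon P_1\to P_0$ as in Proposition~\ref{P:resolution}. Write $P_1=\bigoplus_i\Xx_i$ with $\Xx_i$ elementary, and let $\bX_i$ be the corresponding functors.

Let $\bY$ be the free product of the extensions, with $\Lambda=\ZZ$, corresponding to the summands of $P_0$. By Corollary~\ref{C:free} and Proposition~\ref{P:cells}, we have $\tE(\bY)=P_0$. The group $\tH(\bY)$ is free on the spheres of $P_0$, and $F_p\tH(\bY)$ is spanned by those in columns at most $p$. We can therefore choose a filtered homomorphism $\pi\colon\tH(\bY)\to\tH$ inducing the surjection $P_0^\infty\to\tE^\infty$. The filtrations are finite in each degree, so $\pi$ maps each $F_p$ onto $F_p$. Its kernel $K$ thus has associated graded group $P_1^\infty$.

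\smallskip
\emph{Step 1: lifting the components of $\phi$.} The restriction of $\phi$ to $\Xx_i$ lands in a finite sum of summands of $P_0$. By Lemma~\ref{L:maps} and Proposition~\ref{P:cells}, there are finitely many maps $u_{i,l}\colon\bX_i(\ZZ)\to\bY$ and integers $a_{i,l}$ such that
\[
\phi|_{\Xx_i}=\sum_la_{i,l}\,\tE(u_{i,l}).
\]
Suppose that $\Xx_i=\Ss^n_q$, and consider the image $z$ of the generator of $\tH(\bX_i(\ZZ))$ under $\sum_la_{i,l}\tH(u_{i,l})$. It lies in $F_{n-q}$ and its leading term lies in $P_1^\infty$. So $z$ differs from an element of $K$ by an element of $F_{n-q-1}$, that is, by a combination of generators of spheres $\Ss^n_t$ with $t>q$. We add suitable multiples of the corresponding maps $\tau$ to our list. By Proposition~\ref{P:cells}(2), this does not affect the displayed formula, and it allows us to assume that $z\in K$.

\smallskip
\emph{Step 2: forming the linear combinations.} Let $\Lambda_i$ be free on generators $x_l$, one for each map $u_{i,l}$. Define
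\[
\bX=\ast_i\,\bX_i(\ZZ),\qquad\bX'=\ast_i\,\bX_i(\Lambda_i),\qquad\bX''=\ast_{i,l}\,\bX_i(\ZZ).
\]
There are maps
\[
\bX\xrightarrow{\ a\ }\bX'\xleftarrow{\ w\ }\bX''\xrightarrow{\ u\ }\bY .
\]
Here $a$ is induced by the homomorphisms $\ZZ\to\Lambda_i$ with $1\mapsto\prod_lx_l^{a_{i,l}}$, the map $w$ is induced by the homomorphisms $1\mapsto x_l$, and $u$ has components $u_{i,l}$. By Corollary~\ref{C:free} and Proposition~\ref{P:cells}(1), $w$ induces isomorphisms on $\tE$ and on the filtered groups $\tH$. Put $\psi=u_*w_*^{-1}a_*$. On $\tE$ we have $\psi=\phi$. On $\tH$, the map $\psi$ is filtered, lands in $K$, and induces an isomorphism onto the associated graded group $P_1^\infty$ of $K$. So it is an isomorphism onto $K$.

\smallskip
\emph{Step 3: the mapping cone.} Define
\[
\mathbf C=P(\bX'\xleftarrow{\ a\ }\bX\to1),\qquad
\bG=P(\mathbf C\xleftarrow{\,j_1w\,}\bX''\xrightarrow{\ u\ }\bY).
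\]
Let $h$ denote either $\tE^2$ or $\tH$. In both cases $\psi$ is injective, and hence so is $a_*$. Proposition~\ref{P:pushout}(2) gives $h(\mathbf C)=\operatorname{Coker}a_*$. Thus $h(\bX'')\to h(\mathbf C)$ is surjective, with kernel $w_*^{-1}a_*h(\bX)$, and $u_*$ is injective on this kernel. A second application of Proposition~\ref{P:pushout}(2) shows that $j_2\colon\bY\to\bG$ induces
\[
h(\bG)\cong h(\bY)/\psi h(\bX).
\]

In particular, the composite $P_1\to P_0\to\tE(\bG)$ is zero on the second page, and therefore on every page. So $P_0\to\tE(\bG)$ factors through the pagewise cokernel $\tE$. The resulting morphism $\tE\to\tE(\bG)$ is invertible on the second page, and hence is an isomorphism.

We also have $\tH(\bG)\cong\tH(\bY)/K\cong\tH$. The map $j_2$ is surjective on $E^\infty$, so the filtration of $\tH(\bG)$ is the image of that of $\tH(\bY)$. The same is true of $\tH$, so our isomorphism is one of filtered groups. It is compatible with the isomorphism on $E^\infty$, since both are induced from $\bY$.

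Finally, in the finitely generated case all the free products above can be taken to be finite, and $\bG$ is of type $F_\infty$ by Proposition~\ref{P:pushout}(3).
\end{proof}

\begin{cor}
Let $k$ be a field. Every first quadrant spectral sequence of $k$-vector spaces with $E^2_{0,0}\cong k$ is isomorphic to $E(\bG;k)$ for some extension $\bG$.
\end{cor}

\begin{proof}
Choosing bases as in Proposition~\ref{P:resolution} writes $\tE$ as a direct sum of spectral sequences $\Xx_i\otimes k$ with $\Xx_i$ elementary. Take $\bG=\ast_i\,\bX_i(\ZZ)$.
\end{proof}

\section{The homotopy theory of extensions}\label{S:homotopy}

In this section we factor the bar construction $L$ as
\[
\ext\xrightarrow{\ c\ }\sext\xrightarrow{\ B\ }\MM\xrightarrow{\ D\ }\ssp
\]
and show that each functor is a homotopy equivalence. Here $\sext$ is the category of simplicial extensions, $c$ gives constant simplicial objects, and $\MM$ is a category of simplicial spaces over groupoids. The main step is the first, which removes the simplicial direction without changing the spectral sequence.

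\subsection{Realization of simplicial extensions via d\'ecalage}

\begin{defi}
For a simplicial extension $\bG$, let $|R_q|(\bG;A)$, or simply $|R|\bG$, be the total complex of the normalization of $n\mapsto R_q(\bG_n;A)$. A map in $\sext$ is a \emph{weak equivalence} if it induces quasi-isomorphisms on $|R|$ for all $q$ and $A$.
\end{defi}

Levelwise weak equivalences and simplicial homotopy equivalences are weak equivalences. The functor $c$ preserves and detects weak equivalences.

\begin{notation}
For a simplicial object $X$, let $X^{(n)}$ be the simplicial object $m\mapsto X([m]*[n])=X_{m+1+n}$, where $*$ is the ordinal sum. The inclusions of $[m]$ and $[n]$ give maps
\[
X\longleftarrow X^{(n)}\longrightarrow cX_n,
\]
natural in $[n]$. The second is a simplicial homotopy equivalence, because of the extra degeneracy. We write $\Dec X=X^{(0)}$. This is the d\'ecalage of Illusie~\cite{Ill}, rather than that of Deligne studied in~\cite{LW2}.
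\end{notation}

\begin{defi}
We define functors $T_k\colon\sext\to\ext$ by $T_0\bG=\bG_0$ and
\[
T_{k+1}\bG=P\big(T_k\bG\longleftarrow T_k\Dec\bG\longrightarrow T_kc\bG_0\big).
\]
We put $T=\colim_kT_k$, using the maps $j_1\colon T_k\to T_{k+1}$.
\end{defi}

Fix $q$ and $A$. Let $\mathcal F$ be the stable $\infty$-category of functors from $\sext$ to the derived $\infty$-category of abelian groups, formed in a larger universe. Functors to chain complexes define objects of $\mathcal F$, and natural zigzags of quasi-isomorphisms define equivalences.

\begin{prop}\label{P:T}
There is an equivalence $\gamma\colon RT\to|R|$ in $\mathcal F$ whose restriction to $RT_0$ is the inclusion $\gamma_0$ of simplicial degree zero.
\end{prop}

\begin{proof}
For $F\in\mathcal F$, let $\Theta F(\bG)$ be the pushout of $F(\bG)\leftarrow F(\Dec\bG)\to F(c\bG_0)$. Then $\Theta$ is an exact endofunctor of $\mathcal F$, with a natural map $\theta\colon F\to\Theta F$. Proposition~\ref{P:pushout}(1) identifies $RT_k\to RT_{k+1}$ with $\theta\colon RT_k\to\Theta RT_k$. On the other hand, $\theta\colon|R|\to\Theta|R|$ is an equivalence, since $\Dec\bG\to c\bG_0$ is a weak equivalence.

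Define $\gamma_k\colon RT_k\to|R|$ recursively by $\gamma_{k+1}=\theta^{-1}\circ\Theta\gamma_k$. By naturality of $\theta$, the map $\gamma_{k+1}$ restricts to $\gamma_k$. As $R$ commutes with filtered colimits, we obtain $\gamma\colon RT\to|R|$.

For a simplicial object $M$ in an abelian category, write $\mathrm N_mM=\bigcap_{i=1}^m\operatorname{Ker}d_i$ for the normalized complex, with differential $d_0$. Let $\Phi_k(\bG)$ be the total complex of the quotient $\mathrm N_{>k}R\bG$ of $\mathrm NR\bG$. The cofibre of $\gamma_0$ is $\Phi_0$. We claim that $\Theta\Phi_k\simeq\Phi_{k+1}$. Indeed, the map $\Dec M\to M$ is the surjection $d_{m+1}$ in degree $m$, so there are exact sequences
\[
0\longrightarrow\mathrm N_{m+1}M\longrightarrow\mathrm N_m\Dec M\longrightarrow\mathrm N_mM\longrightarrow0,
\]
compatible with the differentials. Since $\Phi_k(c\bG_0)=0$, the object $\Theta\Phi_k(\bG)$ is the cofibre of $\Phi_k(\Dec\bG)\to\Phi_k(\bG)$. This is the suspension of the kernel, which is $\Phi_{k+1}(\bG)$ by the exact sequences.

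Hence the cofibre of $\gamma_k$ is $\Phi_k$, which is concentrated in degrees greater than $k$. Letting $k$ tend to infinity shows that $\gamma$ is an equivalence.
\end{proof}

\begin{teo}\label{T:c}
The functor $c\colon\ext\to\sext$ is a homotopy equivalence, with homotopy inverse $T$.
\end{teo}

\begin{proof}
By Proposition~\ref{P:T}, the functor $T$ preserves weak equivalences, and for an extension $\bG$ the natural map $\bG=T_0c\bG\to Tc\bG$ is a weak equivalence.

For a simplicial extension $\bG$, consider the maps
\[
\bG_n\longrightarrow T(c\bG_n)\longleftarrow T(\bG^{(n)})\longrightarrow T\bG .
\]
As $[n]$ varies, they form a natural zigzag in $\sext$ from $\bG$ to $cT\bG$. The first two maps are levelwise weak equivalences. Under $\gamma$, the effect of the third on $|R|$ becomes the map
\[
\Tot_{m,n}R\big(\bG([m]*[n])\big)\longrightarrow\Tot_mR(\bG_m).
\]
For fixed $m$, the simplicial object $n\mapsto\bG([m]*[n])$ is homotopy equivalent to $c\bG_m$ by its augmentation. So this map is a quasi-isomorphism.
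\end{proof}

\subsection{Simplicial spaces over groupoids}

We write $B\Qq$ for the nerve of a groupoid $\Qq$.

\begin{defi}
An object $f$ of $\MM$ consists of $X\in\ssp$, a simplicial object $\Qq$ in groupoids, and a simplicial family of maps $f_n\colon X_n\to B\Qq_n$ such that all the \emph{fibres}
\[
X_n(b)=X_n\times_{B\Qq_n}B(\Qq_n/b),\qquad b\in\Qq_n,
\]
are non-empty and connected. Morphisms are commutative squares. The groups $H_q(X_n(b);A)$ form a local system $\Hh_q$ on $\Qq_n$, and we put
\[
|R_q|(f;A)=\Tot_nC_*(\Qq_n;\Hh_q).
\]
A morphism is a \emph{weak equivalence} if it induces quasi-isomorphisms of these complexes for all $q$ and $A$.
\end{defi}

The fibres are covering spaces of components of $X_n$, and are models for the homotopy fibres of $f_n$. A morphism which, in each level, is an equivalence of groupoids and a homology isomorphism on fibres is a weak equivalence.

\begin{defi}
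We define $\iota\colon\ssp\to\MM$ and $B\colon\sext\to\MM$ by
\[
\iota(X)=(X_n\to\pi_0X_n)_n,\qquad B(\bG)=(BG_n\to BQ_n)_n,
\]
where sets are viewed as discrete groupoids. We define $D\colon\MM\to\ssp$ by the diagonal of the bar construction,
\[
D(f)_n=\coprod_{b_0\to\dots\to b_n\text{ in }\Qq_n}X_n(b_0).
\]
\end{defi}

The functor $D$ is a variant of the construction of Dress~\cite{Dre}. We have $D\iota=\mathrm{Id}$ and $DBc=L$. The Eilenberg--Zilber theorem gives $E^2_{p,q}(Df;A)\cong H_p|R_q|(f;A)$. So $\iota$, $B$ and $D$ preserve and detect weak equivalences.

\begin{prop}\label{P:D}
The functor $D$ is a homotopy equivalence, with homotopy inverse $\iota$.
\end{prop}

\begin{proof}
We must link $\iota Df$ to $f$. Consider the bisimplicial groupoid
\[
\Qq_{n,k}=\coprod_{b_0\to\dots\to b_k\text{ in }\Qq_n}\Qq_n/b_0,
\]
with its forgetful functors $\Qq_{n,k}\to\Qq_n$. We have $D(f)_n=X_n\times_{B\Qq_n}B\Qq_{n,n}$. The projections $D(f)_n\to B\Qq_{n,n}$ have the same fibres as $f$, so they define an object $g$ of $\MM$. There are natural maps
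\[
\iota Df\longleftarrow g\longrightarrow f .
\]
The left map is given by the identity of $D(f)$ and by $\Qq_{n,n}\to\pi_0\Qq_{n,n}$. It is a weak equivalence because the components of $\Qq_{n,n}$ are contractible. For the right map, note that
\[
C_i(\Qq_{n,k};\Hh_q)=\bigoplus_{x_0\to\dots\to x_i}\Hh_q(x_0)\otimes\ZZ\big[B(x_i/\Qq_n)_k\big].
\]
Each $x_i/\Qq_n$ has contractible nerve. So, as $k$ varies, these groups form a resolution of $C_i(\Qq_n;\Hh_q)$. The Eilenberg--Zilber theorem in the variables $n$ and $k$ now shows that $g\to f$ is a weak equivalence.
\end{proof}

Let $\MM_c$ be the full subcategory of $\MM$ on the objects for which every $X_n$ is connected.

\begin{prop}\label{P:connect}
There is a functor $f\mapsto f'$ from $\MM$ to $\MM_c$ with a natural weak equivalence $f\to f'$. Hence the inclusion $\MM_c\to\MM$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Write $X_{n,0}$ for the set of vertices of $X_n$. We obtain $X'_m$ from $X_m$ by attaching a graph. It has a new vertex $v_x$ for each $n\geq0$ and $x\in X_{n,0}$, and an edge from $\alpha^*x\in X_{m,0}$ to $v_x$ for each map $\alpha\colon[m]\to[n]$. Simplicial operators fix the $v_x$ and act on the edges by composition. Let $\Qq'_m$ be obtained from $\Qq_m$ by freely adjoining the same vertices and edges. Then $f$ extends to maps $f'_m\colon X'_m\to B\Qq'_m$.

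We check that $X'_m$ is connected. Taking $\alpha$ to be the identity joins each vertex $x$ of $X_m$ to $v_x$. Taking $\alpha$ to be constant joins any $v_x$ to the images in $X_m$ of all the elements of $X_{0,0}$ which are faces of $x$. Thus $X_{0,0}\to\pi_0X'_m$ is surjective, and it identifies the two ends of each element of $X_{1,0}$ and of $X_{0,1}$. As the diagonal of $X$ is connected, so is $X'_m$.

The union of $B\Qq_m$ with the new graph is a graph of aspherical spaces whose edge spaces are points. So it maps to $B\Qq'_m$ by a weak homotopy equivalence. Its universal cover is a tree of spaces, whose vertex spaces are points and universal covers of components of $B\Qq_m$. Pulling back to $X'_m$ replaces the latter by the corresponding fibres of $f_m$. Hence the fibres of $f'_m$ are connected, and for $q\geq1$ the local system $\Hh_q$ of $f'_m$ is induced from that of $f_m$. By Shapiro's lemma, $f\to f'$ gives a quasi-isomorphism on $|R_q|$ for $q\geq1$.

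For $q=0$, the cofibre of $C_*(\Qq_m;A)\to C_*(\Qq'_m;A)$ is naturally quasi-isomorphic to the sum, over $n$ and $x\in X_{n,0}$, of the two-term complexes $A[\Delta^n_m]\to A$. The total complex over $m$ is acyclic, since each $\Delta^n$ is contractible.
\end{proof}

\begin{prop}\label{P:B}
The functor $B\colon\sext\to\MM_c$ is a homotopy equivalence.
\end{prop}

\begin{proof}
For $f\in\MM_c$, apply Theorem~\ref{T:KT} to each $X_n$. Taking local coefficients shows that $\kappa X_n\to X_n$ induces homology isomorphisms on the fibres over $B\Qq_n$. In particular the new fibres are connected, so that
\[
K(f)=\big(\pi_1\kappa X_n\to\pi_1B\Qq_n\big)_n
\]
is a simplicial extension. Writing $\Pi_1$ for the fundamental groupoid, we have natural maps in $\MM_c$
\[
f\longleftarrow(\kappa X_n\to B\Qq_n)_n\longrightarrow(B\Pi_1\kappa X_n\to B\Qq_n)_n\longleftarrow BK(f).
\]
The first is a weak equivalence by the observation about fibres. The other two are levelwise weak homotopy equivalences on sources and targets, because $\kappa X_n$ is connected and aspherical. It follows that $K$ preserves weak equivalences. Finally, for $f=B\bG$, the maps $\pi_1\kappa BG_n\to G_n$ over $Q_n$ give a natural map $KB\bG\to\bG$. It is a homology isomorphism on kernels in each level, and hence a weak equivalence.
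\end{proof}

\subsection{Comparison with simplicial spaces}

\begin{teo}\label{T:equivalence}
The bar construction $L\colon(\ext,\Ww)\to(\ssp,\Ww)$ is a homotopy equivalence of relative categories. In particular, there are a functor $\Gamma\colon\ssp\to\ext$ and a natural zigzag of weak equivalences between $X$ and $L\Gamma X$.
\end{teo}

\begin{proof}
We have $L=DBc$. Apply Theorem~\ref{T:c} and Propositions~\ref{P:D}, \ref{P:connect} and~\ref{P:B}. Explicitly, $\Gamma X=TK((\iota X)')$.
\end{proof}

\begin{cor}\label{C:multiplicative}
Let $X$ be a connected pointed simplicial space.
\begin{enumerate}
\item For every abelian group $A$, the spectral sequence $E(X;A)$ is naturally isomorphic to the Lyndon--Hochschild--Serre spectral sequence of $\Gamma X$, compatibly with the filtered abutments.
\item For every field, the corresponding cohomology spectral sequences are isomorphic from the second page onwards as spectral sequences of algebras. The isomorphism commutes with all operations that are natural in the simplicial space, such as Steenrod operations.
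\end{enumerate}
\end{cor}

\begin{proof}
Each map in the zigzag induces isomorphisms of homology spectral sequences and of their filtered abutments. Over a field, the cohomology spectral sequence is the dual of the homology one, so the same holds in cohomology. Maps of simplicial spaces respect products and natural operations.
\end{proof}

For $r\geq1$, let $\Ee_r$ be the class of maps, in $\ext$, $\ssp$ or $\spse$, which induce isomorphisms on page $r+1$ with integral coefficients. On $\spse$ these are the weak equivalences of~\cite{LW1,LW2}.

\begin{cor}\label{C:pages}
For every $r\geq1$, the functor $L\colon(\ext,\Ee_r)\to(\ssp,\Ee_r)$ is a homotopy equivalence of relative categories, commuting with the spectral sequence functors to $(\spse,\Ee_r)$. It therefore induces an equivalence of $\infty$-categories over the $\infty$-category of spectral sequences associated to $\Ee_r$.
\end{cor}

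\begin{proof}
The functor $L$ preserves spectral sequences by definition, and $\Gamma$ preserves them up to natural isomorphism. So both preserve $\Ee_r$. The zigzags of Theorem~\ref{T:equivalence} lie in $\Ww\subseteq\Ee_r$.
\end{proof}

\begin{example}
Let $Y$ be a diagram of simplicial sets, indexed by a small category $I$, with connected homotopy colimit. The Bousfield--Kan spectral sequence
\[
E^2_{p,q}=H_p(I;H_q(Y;A))\Longrightarrow H_{p+q}(\operatorname{hocolim}Y;A)
\]
is that of the simplicial replacement of $Y$~\cite[Chapter XII]{BoK}. After a choice of base point, Corollary~\ref{C:multiplicative} identifies it with the spectral sequence of a group extension. This includes the Leray spectral sequence of any simplicial map $W\to Z$ with $W$ connected: take $I$ to be the category of simplices of $Z$ and $Y(z)=\Delta^{\dim z}\times_ZW$. The map need not be a fibration, and its fibres need not be connected.
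\end{example}

\begin{rmk}
Corollary~\ref{C:multiplicative} shows that extensions and connected simplicial spaces give exactly the same multiplicative spectral sequences over a field. We do not give an intrinsic algebraic description of this class. We also make no finiteness claims for $\Gamma X$, or for the kernel $N$ in Theorem~\ref{T:realization}.
\end{rmk}

\end{document}
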